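\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sim}{Sim}
\newcommand{\Li}{\mathscr{L}_{\infty\infty}}
\newcommand{\Lm}{\mathscr{L}^{-}_{\infty\infty}}
\newcommand{\res}{^{\upharpoonright q}}

\title{Invariance and definability in two moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnay and Engstr\"om extended Krasner's correspondence to generalized
quantifiers and to logic without equality, where full monoids of similarities
take the place of permutation groups. We give a short direct proof of their
theorem. Its first half comes from two moves of a back-and-forth argument, its
second half from the orbit of one binary relation. The proof involves a single
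induction on formulas and does not presuppose the case with equality. As a
by-product, we obtain the first half of the correspondence without the
restriction of quantifiers to definable arguments.
\end{abstract}

\maketitle

\section{Introduction}

Two objects in a structure may be called alike because some transformation
takes one to the other, or because nothing in the language tells them apart.
For an infinitary language, a correspondence between invariance and
definability amounts to the claim that these two kinds of likeness coincide.
The work lies in building a transformation out of a mere agreement on formulas.
Here the absence of equality is a help. A permutation has to give each object
exactly one partner, while a similarity only has to give it at least one. So we
may first find partners for everything on the left, then find partners for
everything on the right, and stop.

The correspondence between permutation groups and definability in $\Li$ goes
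back to Krasner \cite{Kr}. Its counterpart for quantifiers invariant under all
permutations is McGee's theorem \cite{Mc}. Following Feferman's proposal
\cite{Fe} to use similarities in the analysis of logicality, Bonnay and
Engstr\"om \cite[Theorem~11]{BE} proved a general correspondence covering
quantifiers and equality-free languages.\footnote{References to \cite{BE} are
to the arXiv version.} Their proof, the only one we know of, is a reduction.
They first treat quantifiers in the presence of equality, by means of an
explicit defining sentence and a topology on permutation groups. They then
transfer relations, quantifiers, similarities and formulas to quotients by two
equivalence relations, compare the quotients, and transfer the results back.
Five inductions on formulas are involved.

Our purpose is to show that none of this reduction is needed. Several
ingredients of the direct proof are familiar. That similarities preserve
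equality-free formulas, and can be read off from two equivalent enumerations,
belongs to the first-order theory of Casanovas, Dellunde and Jansana \cite{CDJ}
(see also \cite[\S2]{Bu}). The back-and-forth method is that of Ehrenfeucht and
Fra\"\i ss\'e; for equality-free versions see \cite{CDJ,Ur}. Recovering a group
from an orbit is Krasner's idea, and the use of a well-order to pin down a
transformation is taken from \cite[Proposition~9]{BE}. What we add is the
observation that two moves of infinite length yield a similarity preserving all
formulas, and that such similarities are exactly those which occur in the
theorem. Quantifiers then never have to be described, and the closure
properties of the monoid become immediate.

Section~\ref{s:statement} sets out the definitions and the theorem.
Section~\ref{s:proof} contains the whole proof, which relies on none of the
results just cited. In Section~\ref{s:final} we apply the same two moves to a
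question left open in \cite{BE}.

\section{Similarities and their invariants}\label{s:statement}

We work in ZFC, over a fixed nonempty domain $\Omega$, with the notions of
\cite{BE}. A \emph{relation} is a subset of some $\Omega^k$, and a
\emph{quantifier} is a subset of some
$\mathcal P(\Omega^{k_1})\times\dots\times\mathcal P(\Omega^{k_l})$, where
$k$, $l$ and the $k_i$ are finite. Both are called \emph{operations}. Tuples of
elements or of variables may be infinite.

For a set $q$ of operations, the language $\Lm(q)$ has a predicate symbol for
each relation in $q$, a Lindstr\"om quantifier symbol for each quantifier in
$q$, negation, conjunctions of arbitrary sets of formulas (the empty set
included), and existential quantification over arbitrary tuples of variables.
Equality is not built in. For a formula $\phi(\bar x,\bar y)$ with $\bar y$
finite, put
\[
  \phi(\bar a,\Omega)=\{\bar c\mid \phi(\bar a,\bar c)\text{ holds}\}.
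\]
Relations of this form are definable with parameters; we call them, and finite
tuples of them, \emph{tame}. A relation is \emph{definable} if no parameters
are needed. A quantifier $Q$ is \emph{definable} if
$Q=\{\bar R\mid\psi(\bar R)\text{ holds}\}$ for a sentence $\psi(\bar P)$ of
$\Lm(q)$ with additional predicate letters $\bar P$. We write $Q\res$ for the
set of tame members of $Q$.

Let $\pi$ be a binary relation on $\Omega$. We read
$\bar a\mathrel\pi\bar b$ coordinatewise, and for relations $R,S$ of the same
arity we let $R\mathrel\pi S$ mean that
\[
  \bar a\in R\iff\bar b\in S\qquad\text{whenever }\bar a\mathrel\pi\bar b .
\]
This too extends coordinatewise to tuples. A relation $R$ is \emph{invariant}
under $\pi$ if $R\mathrel\pi R$. Given another binary relation $E$, a
quantifier $Q$ is \emph{$E$-invariant} under $\pi$ if
$\bar R\in Q\Leftrightarrow\bar S\in Q$ whenever $\bar R\mathrel\pi\bar S$ and
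all the $R_i$ and $S_i$ are invariant under $E$.

A \emph{similarity} is a binary relation whose domain and range are both
$\Omega$. We compose from left to right. Plainly $R\mathrel\pi S$ implies
$S\mathrel{\pi^{-1}}R$, and $R\mathrel\pi S\mathrel\tau T$ implies
$R\mathrel{\pi\tau}T$. We shall often use the fact that \emph{images are
unique}: for a similarity $\pi$ and a relation $R$, at most one $S$ satisfies
$R\mathrel\pi S$, and if $\pi$ is reflexive this $S$ can only be $R$.

A set $q$ of operations and a set $\Pi$ of similarities each come with a notion
of indiscernibility:\footnote{For arbitrary $\Pi$, the relation $\approx_\Pi$
need not be an equivalence relation. The proof below is unchanged if it is
replaced by the equivalence relation that it generates.}
\begin{align*}
 a\sim_q b &\quad\text{iff}\quad
   \phi(a,\bar c)\Leftrightarrow\phi(b,\bar c)
   \text{ for all $\phi$ in $\Lm(q)$ and all $\bar c$},\\
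 a\approx_\Pi b &\quad\text{iff}\quad
   \text{for each finite $\bar c$, some $\pi\in\Pi$ satisfies }
   a\bar c\mathrel\pi b\bar c .
\end{align*}
Note that $\approx_\Pi$ includes every reflexive member of $\Pi$.

\begin{defin}\leavevmode
\begin{itemize}
\item $\Sim(q)$ consists of the similarities under which each relation in $q$
is invariant and each quantifier in $q$ is $\sim_q$-invariant.
\item $\Inv(\Pi)$ consists of the relations that are invariant, and the
quantifiers that are $\approx_\Pi$-invariant, under each member of $\Pi$.
\item $\Pi$ is a \emph{full monoid} if it is closed under composition and
converse, has $\approx_\Pi$ as a member, and contains every similarity
included in one of its members.
\end{itemize}
\end{defin}

\begin{thm}[Bonnay and Engstr\"om]\label{main}
For every set $q$ of operations and every set $\Pi$ of similarities, the
following hold.
\begin{enumerate}
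\item A relation $R$ belongs to $\Inv(\Sim(q))$ iff it is definable in
$\Lm(q)$. A quantifier $Q$ belongs to $\Inv(\Sim(q))$ iff $Q\res$ is definable
in $\Lm(q)$.
\item The least full monoid that includes $\Pi$ is $\Sim(\Inv(\Pi))$.
\end{enumerate}
\end{thm}

When equality is in $q$, all relations are tame and $\Sim(q)$ is the
automorphism group of $q$. In particular, McGee's theorem is the case
$q=\{=\}$ of (1).

\section{Going forth and back}\label{s:proof}

\subsection{Definability as closure}

Fix $q$. In order to treat relations and quantifiers together, call a pair
$u=(\bar R,\bar a)$ a \emph{configuration}, where $\bar R$ is a finite tuple of
relations and $\bar a$ is a tuple of elements. Either may be empty. For
configurations $u=(\bar R,\bar a)$ and $v=(\bar S,\bar b)$ of the same shape,
write $u\mathrel\pi v$ if $\bar R\mathrel\pi\bar S$ and
$\bar a\mathrel\pi\bar b$. Write $u\equiv v$ if they satisfy the same formulas
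$\phi(\bar P,\bar x)$ of $\Lm(q)$ with additional letters $\bar P$.

\begin{lemma}\label{def}\leavevmode
\begin{enumerate}
\item A set $X$ of configurations of a given shape is defined by a formula iff
it is closed under $\equiv$.
\item A relation is tame iff it is invariant under $\sim_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Closure is clearly necessary. If $X$ is closed, choose for each $u\in X$
and $v\notin X$ a formula $\phi_{uv}$ true of $u$ and false of $v$. The
configurations of the given shape form a set, so
$\bigvee_{u\in X}\bigwedge_{v\notin X}\phi_{uv}$ is a formula, and it
defines~$X$.

(2) To see that a tame relation is invariant, change its finitely many
coordinates one at a time. Conversely, let $R$ be invariant. If $\bar a\in R$
and $\bar b\notin R$, then $a_i\not\sim_q b_i$ for some $i$, so a formula with
parameters is true of $\bar a$ and false of $\bar b$. Combine these formulas as
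in (1).
\end{proof}

From now on we use (2) without comment: the side condition in
$\sim_q$-invariance just says that the arguments are tame.

\subsection{Similarities that preserve formulas}

Say that $\pi$ \emph{preserves} $\phi(\bar x)$ if
$\phi(\bar a)\Leftrightarrow\phi(\bar b)$ whenever $\bar a\mathrel\pi\bar b$.

\begin{lemma}\label{pres}
A similarity $\pi$ belongs to $\Sim(q)$ iff it preserves every formula of
$\Lm(q)$. In that case, for each tame $\bar R$ there is a tame $\bar S$ with
$\bar R\mathrel\pi\bar S$ and $\bar R\equiv\bar S$.
\end{lemma}

\begin{proof}
By definition, if $\pi$ preserves $\phi(\bar x,\bar y)$, then
\begin{equation}\label{transport}
 \bar a\mathrel\pi\bar b\quad\text{implies}\quad
 \phi(\bar a,\Omega)\mathrel\pi\phi(\bar b,\Omega).
\end{equation}
Let $\pi\in\Sim(q)$, and argue by induction on formulas. The atomic and Boolean
cases are immediate. For $\exists\bar y$, a witnessing tuple on either side has
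a $\pi$-partner on the other. For a quantifier $Q\in q$, the tuples of
relations to which $Q$ is applied at $\bar a$ and at $\bar b$ are tame, and are
$\pi$-related by \eqref{transport}. So both or neither are in $Q$.

Now let $\pi$ preserve every formula, and let $\bar R$ be tame, say
$R_i=\phi_i(\bar a,\Omega)$. Choose $\bar b$ with $\bar a\mathrel\pi\bar b$ and
put $S_i=\phi_i(\bar b,\Omega)$. Then $\bar R\mathrel\pi\bar S$ by
\eqref{transport}. Substituting the $\phi_i(\bar x,\cdot)$ for the letters
$P_i$ turns any sentence $\psi(\bar P)$ into a formula in $\bar x$, which $\pi$
preserves. Hence $\bar R\equiv\bar S$, proving the last assertion. In
particular $\bar R\in Q\Leftrightarrow\bar S\in Q$ for $Q\in q$. As images are
unique, the quantifiers in $q$ are $\sim_q$-invariant under $\pi$. The
relations in $q$ are invariant because atomic formulas are preserved. Thus
$\pi\in\Sim(q)$.
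\end{proof}

Here are the two moves.

\begin{lemma}\label{moves}
If $u\equiv v$, then $u\mathrel\pi v$ for some $\pi\in\Sim(q)$.
\end{lemma}

\begin{proof}
Whenever $u\equiv v$, each tuple $\bar c$ has an answer $\bar d$ with
$u\bar c\equiv v\bar d$. Indeed, by Lemma~\ref{def} some formula
$\chi(\bar P,\bar x,\bar y)$ defines the $\equiv$-class of $u\bar c$, and
$\exists\bar y\,\chi$ holds of $u$, hence of $v$.

Let $u=(\bar R,\bar a)$ and $v=(\bar S,\bar b)$, and let $\bar e$ enumerate
$\Omega$. Answer $\bar e$ played on the left, and then $\bar e$ played on the
right. This gives
\[
 (\bar R,\ \bar a\,\bar e\,\bar c)\equiv(\bar S,\ \bar b\,\bar d\,\bar e).
\]
Let $\pi$ be the set of pairs of elements that occupy the same position on the
two sides. It is a similarity, since $\bar e$ occurs on both. If
$\bar s\mathrel\pi\bar t$, then $\bar s$ and $\bar t$ are read off from the two
sides at the same positions, possibly with repetitions. So, substituting
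variables for variables,
\begin{equation}\label{elem}
 \bar s\mathrel\pi\bar t\quad\text{implies}\quad
 (\bar R,\bar s)\equiv(\bar S,\bar t).
\end{equation}
Hence $\pi\in\Sim(q)$ by Lemma~\ref{pres}. Applying \eqref{elem} to the atomic
formulas $P_i\bar x$ gives $\bar R\mathrel\pi\bar S$, and
$\bar a\mathrel\pi\bar b$ holds by construction.
\end{proof}

It remains to compare the two notions of indiscernibility.

\begin{lemma}\label{full}\leavevmode
\begin{enumerate}
\item If the relations in $q$ are invariant under all members of $\Pi$, then
${\approx_\Pi}\subseteq{\sim_q}$.
\item $\Sim(q)$ is a full monoid, and ${\approx_{\Sim(q)}}={\sim_q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reflexive similarity $\rho$ belongs to $\Sim(q)$ as soon as the relations in
$q$ are invariant under it, because $\bar R\mathrel\rho\bar S$ forces
$\bar R=\bar S$.

(1) Let $a\approx_\Pi b$. Replacing one occurrence of $a$ by $b$ in a finite
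tuple is effected by a member of $\Pi$, and so does not affect membership in
any relation in $q$. Repeating this, we find that
$\rho=\mathrm{id}_\Omega\cup\{(a,b)\}$ is in $\Sim(q)$. Since
$a\bar c\mathrel\rho b\bar c$ for all $\bar c$, Lemma~\ref{pres} gives
$a\sim_q b$.

(2) The relations in $q$ are tame, so the reflexive similarity $\sim_q$ is in
$\Sim(q)$. It is therefore included in $\approx_{\Sim(q)}$, and equal to it by
(1). Finally, the property of preserving all formulas passes to composites,
converses and smaller similarities, so $\Sim(q)$ is full by Lemma~\ref{pres}.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) By Lemmas~\ref{pres} and~\ref{moves}, a relation is invariant under all of
$\Sim(q)$ iff it is closed under $\equiv$. By Lemma~\ref{def}, this means that
it is definable.

By Lemma~\ref{full}(2), a quantifier $Q$ is in $\Inv(\Sim(q))$ iff it does not
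separate two tame tuples related by a member of $\Sim(q)$. Let $\bar R$ be
tame. By Lemmas~\ref{pres} and~\ref{moves} and uniqueness of images, the tuples
related to $\bar R$ by a member of $\Sim(q)$ are exactly the
$\bar S\equiv\bar R$, and all of them are tame. So the condition on $Q$ says
that $Q\res$ is closed under $\equiv$, that is, definable.

(2) Put $q=\Inv(\Pi)$. By Lemma~\ref{full}, $\Sim(q)$ is a full monoid and
${\approx_\Pi}\subseteq{\sim_q}$. Relations invariant under $\sim_q$ are thus
invariant under $\approx_\Pi$, so $\approx_\Pi$-invariance of a quantifier
implies its $\sim_q$-invariance. Hence $\Pi\subseteq\Sim(q)$.

Let $M$ be any full monoid including $\Pi$. We must show that
$\Sim(q)\subseteq M$. The similarity $E={\approx_M}$ belongs to $M$ and
includes every reflexive member of $M$. It includes $EE^{-1}$, so it is
reflexive. It then includes $E^{-1}$, $EE$, $\pi^{-1}E\pi$ and $\pi E\pi^{-1}$
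for all $\pi\in M$. In other words, $E$ is an equivalence relation invariant
under all of $M$. In particular $E\in q$.

Choose a map $r$ from $\Omega$ onto an ordinal $\alpha$ whose fibres are the
$E$-classes, and put
\[
 W=\{(a,b)\mid r(a)\le r(b)\},\qquad
 Q=\{S\mid W\mathrel\pi S\text{ for some }\pi\in M\}.
\]
The relation $W$ is tame, being a union of products of $E$-classes, and
$W\in Q$ since $W\mathrel E W$. As $M$ is closed under composition and
converse, $S\in Q\Leftrightarrow T\in Q$ whenever $S\mathrel\pi T$ with
$\pi\in M$. So $Q\in q$.

Now take $\sigma\in\Sim(q)$. By Lemma~\ref{pres}, $W\mathrel\sigma S$ for some
$S\equiv W$. Since $W\in Q\in q$, we have $S\in Q$, say $W\mathrel\pi S$ with
$\pi\in M$. Then $W$ is invariant under the similarity $\tau=\sigma\pi^{-1}$.
This says that $\{(r(a),r(b))\mid a\mathrel\tau b\}$, which has domain and
range $\alpha$, preserves and reflects $\le$. It is thus an order automorphism
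of $\alpha$, hence the identity. So $\tau\subseteq E$, and
\[
 \sigma\subseteq\sigma\pi^{-1}\pi\subseteq E\pi\in M .
\]
Since $M$ is full, $\sigma\in M$.
\end{proof}

\section{Concluding remarks}\label{s:final}

\subsection{Quantifiers with arbitrary arguments}

Bonnay and Engstr\"om ask whether there is a correspondence in which
quantifiers are not restricted to tame arguments \cite[\S\S4--5]{BE}.
Lemma~\ref{moves} assumes no tameness, and this settles the definability half
of their question. Call a quantifier $Q$ \emph{invariant} under $\pi$ if
$\bar R\in Q\Leftrightarrow\bar S\in Q$ for all $\bar R\mathrel\pi\bar S$. Let
$\Sim^*(q)$ be the set of similarities under which all members of $q$ are
invariant.

\begin{prop}\label{unres}
An operation is invariant under all members of $\Sim^*(q)$ iff it is definable
in $\Lm(q)$.
\end{prop}

\begin{proof}
Let $u=(\bar R,\bar a)$ and $v=(\bar S,\bar b)$. By Lemma~\ref{def}, it
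suffices to show that $u\equiv v$ iff some member of $\Sim^*(q)$ relates $u$ to
$v$. From right to left, this is the induction of Lemma~\ref{pres}, with
$\bar P$ read as $\bar R$ on one side and as $\bar S$ on the other. The
quantifier step now has no side condition to check.

Suppose $u\equiv v$, and take $\pi$ from the proof of Lemma~\ref{moves}. Let
$q'$ be $q$ together with the $R_i$, and put $E={\sim_{q'}}$ and
$\sigma=E\pi\supseteq\pi$. By Lemmas~\ref{full} and~\ref{pres}, $E$ preserves
all formulas of $\Lm(q')$, so \eqref{elem} holds for $\sigma$ too. Hence
$u\mathrel\sigma v$, and the relations in $q$ are invariant under $\sigma$.

Let $Q\in q$ and $\bar T\mathrel\sigma\bar U$. Two $E$-related tuples have a
common $\sigma$-partner, so each $T_i$ is invariant under $E$. By
Lemma~\ref{def} for $q'$, we may write $T_i=\phi_i(\bar R,\bar s,\Omega)$.
Choose $\bar t$ with $\bar s\mathrel\sigma\bar t$. By \eqref{elem} and
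uniqueness of images, $U_i=\phi_i(\bar S,\bar t,\Omega)$. Now \eqref{elem}, for
the formula that applies $Q$ to the $\phi_i$, gives
$\bar T\in Q\Leftrightarrow\bar U\in Q$. Thus $\sigma\in\Sim^*(q)$.
\end{proof}

\subsection{Logicality on a fixed domain}

For $q=\emptyset$, Proposition~\ref{unres} says that the operations on $\Omega$
invariant under all similarities are those definable in pure $\Lm$. This is the
equality-free analogue of McGee's theorem, which is discussed in
\cite[\S5.2]{BE} in connection with a question of Feferman and left open there.
As in McGee's theorem, the defining formula depends on the domain, and we make
no claim about definability uniformly across domains.

\end{document}
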